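\documentclass{amsart}
\usepackage{fullpage,amsfonts,amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\lam}{{\lambda}}
\newcommand{\ii}{{\sqrt{-1}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}

\begin{document}

\title{The maximal number of stability intervals of a matrix pencil}
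\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The values of a real parameter $t$ for which a matrix $A+tB$ is stable
form a finite union of intervals. We prove that, for real $n\times n$
matrices, the maximal number of these intervals is
$\lfloor n^2/4\rfloor+1$ for Hurwitz stability and
$\lfloor n^2/2\rfloor+1$ for Schur stability. More generally, we find
the exact maximum for every rank of $B$, for both real and complex
matrices. The extremal pencils come from plane curves, obtained by
patchworking and by deforming a Chebyshev curve. As an application, the
maximal number of Turing instability bands of a reaction-diffusion
system with $n$ species is $\lfloor n^2/4\rfloor$.
\end{abstract}

\maketitle

\section*{Introduction}

How many times can a linear system of order $n$ lose and regain
stability while a parameter, entering its matrix linearly, runs over the
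real line? This is the simplest counting question for matrices in the
theory of $D$-decomposition, which goes back to Neimark and studies the
partition of a parameter space according to the number of stable roots
(see \cite{G,GP,GPT}). In this paper we give the exact answer, in
continuous and in discrete time.

\medskip
\noindent{\bf Stability intervals.} Let $\Omega$ be the half-plane
$\HH=\{\re\lam<0\}$ (Hurwitz stability) or the disc $\DD=\{|\lam|<1\}$
(Schur stability), and let $\K$ be $\R$ or $\C$. A matrix is {\it
stable} if all its eigenvalues lie in $\Omega$. The {\it stability
intervals} of a pencil $A+tB$ are the connected components of the set
$$\{t\in\R\ :\ A+tB\ \text{is stable}\}\ .$$
For $1\le r\le n$, denote by $N^\K_\Omega(n,r)$ the maximal number of
stability intervals over all $n\times n$ matrices $A,B$ with entries in
$\K$ and with $\rk B\le r$.

The endpoints of the stability intervals are zeros of the determinant of
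a Lyapunov operator \cite{FB,STA}, and this gives upper bounds quadratic
in $n$. For instance, Hershkowitz and Schneider \cite{HS} showed that,
under mild non-singularity conditions, a complex pencil changes its
inertia at no more than $n^2$ values of $t$. Gryazina and Polyak
\cite{G,GP} studied the number of regions of a $D$-decomposition
systematically, for polynomials and for matrices. For real systems with
one input and one output, which is the case $r=1$, the bound
$\lceil n/2\rceil$ is proved in \cite{BMM}. Pencils with arbitrarily many
stability intervals were constructed by Duan, Chen and Huang \cite{DCH}.
In all earlier examples known to us, however, the number of stability
intervals grows at most linearly with $n$. To our knowledge, even the
order of growth of $N^\K_\Omega(n,n)$ had not been determined.

\medskip
\noindent{\bf A calculation via spectral curves.} Theorem \ref{tH}
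(section \ref{sH}) solves the problem for the half-plane:
\begin{equation}\label{eH}
N^\R_\HH(n,r)=1+\fl{\frac{r^2}{4}}+\fl{\frac{r(n-r)}{2}},\qquad
N^\C_\HH(n,r)=1+\frac{r(r-1)}{2}+r(n-r)\ .
\end{equation}
Theorem \ref{tD} (section \ref{sD}) solves it for the disc:
\begin{equation}\label{eD}
N^\R_\DD(n,r)=1+\fl{\frac{r^2}{2}}+\fl{\frac{r(n-r)}{2}},\qquad
N^\C_\DD(n,r)=1+r(r-1)+r(n-r)\ .
\end{equation}

The upper bounds refine the count of zeros mentioned above: some of the
zeros are spent on eigenvalues which escape to infinity. For the lower
bounds we construct the spectral curve $\det(\lam I-A-tB)=0$ first, and
recover the matrices afterwards from a line bundle on it, by the
classical method of determinantal representations \cite{Di,Be}. For the
half-plane the curve is built by patchworking in the manner of Viro
\cite{V}. We start from a degenerate curve having a real line, or a pair
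of conjugate lines, on the boundary of stability, and prescribe the
signs of the first order deformation along these lines.

The disc needs a further idea. Here a real extremal pencil with $r=n$
has about $n^2$ changes of stability, whereas its spectral curve depends
on only about $n^2/2$ coefficients. We use the curve $\lam^n+T_n(t)=0$,
where $T_n$ is the Chebyshev polynomial. Its roots touch the unit circle
the required number of times, but they do so $n$ at a time. We show that
these contacts can be moved to distinct values of $t$ without losing any
of them.

\medskip
\noindent{\bf Applications.} We mention three consequences. The proofs
of the two theorems below are in section \ref{sA}.

\medskip
{\it A. Feedback with a scalar gain.} A system with $n$ states, $r$
inputs $u$ and $r$ outputs $y$, closed by the feedback $u=ty$, has the
matrix $A+tUV$, where $U$ is $n\times r$ and $V$ is $r\times n$. Thus
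(\ref{eH}) and (\ref{eD}) give the maximal number of intervals of
stabilizing gains.

\medskip
{\it B. Turing instability.} Consider a linearized reaction-diffusion
system $\dot w=Aw+D\Delta w$ with $n$ species \cite{T}, where $A$ is real
and Hurwitz stable, and $D$ is diagonal with positive diagonal entries.
Its {\it instability bands} are the connected components of the set of
wave numbers $\xi\ge0$ for which $A-\xi^2D$ is not Hurwitz stable.

\begin{theorem}\label{tT}
The number of instability bands is at most $\lfloor n^2/4\rfloor$. For
every $n$ there is a system with exactly this number of bands, each of
them containing an exponentially growing mode.
\end{theorem}

{\it C. Several parameters.}

\begin{theorem}\label{tk}
Fix $k\ge1$. The maximal number of connected components of the set of
$(t_1,\dots,t_k)\in\R^k$ for which a real $n\times n$ matrix
$A+t_1B_1+\dots+t_kB_k$ is Hurwitz stable lies between two positive
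constant multiples of $n^{2k}$. The same holds for Schur stability.
\end{theorem}

\noindent{\bf Organization of the material.} Section \ref{s1} reduces
the construction of pencils to that of polynomials, and section \ref{s2}
contains the upper bounds. Section \ref{s3} is devoted to patchworking
and to the half-plane. In section \ref{s4} we treat the disc, prove the
applications, and give an explicit example.

\section{Pencils and spectral curves}\label{s1}

\subsection{Basic definitions and notation}
For $1\le r\le n$, let $\cP(n,r)$ be the affine space of polynomials
$$F(t,\lam)=\lam^n+\sum_{j=1}^na_j(t)\lam^{n-j},\qquad a_j\in\K[t],\quad
\deg a_j\le\min\{j,r\}\ ,$$
with the Euclidean topology. If $\rk B\le r$, then the characteristic
polynomial $\det(\lam I-A-tB)$ belongs to $\cP(n,r)$. For $f\in\C[t]$ we
write $\overline f$ for the polynomial with the conjugate coefficients.

We say that $F$ is {\it stable} at $t\in\R$ if all roots of $F(t,\cdot)$
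lie in $\Omega$, and {\it strictly unstable} at $t$ if some root lies
outside the closure $\overline\Omega$.

\begin{definition}\label{d1}
A polynomial $F$ {\it has $g$ gaps}, $g\ge0$, if there are real numbers
\begin{equation}\label{ealt}
t_0<s_1<t_1<\dots<s_g<t_g
\end{equation}
such that $F$ is stable at each $t_i$ and strictly unstable at each
$s_i$. (We do not require $g$ to be maximal.) For $\K=\R$, we call $F$
{\it admissible} if $F(\cdot,\lam_0)$ takes both signs on $\R$ for some
$\lam_0\in\R$. For $\K=\C$ every $F$ is called admissible.
\end{definition}

Both properties persist under small perturbations of $F$, with the same
points (\ref{ealt}). Admissibility also persists under multiplication by
a monic $Q\in\K[\lam]$, since $\lam_0$ can be moved off the roots of
$Q$. A pencil whose characteristic polynomial has $g$ gaps has at least
$g+1$ stability intervals.

\subsection{From a curve to a pencil}
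The next statement is a form of the classical correspondence between
determinantal representations and line bundles \cite{Di,Be}. We give the
proof, since we have to control both the field and the rank of $B$.

\begin{lemma}\label{lreal}
Every admissible $F\in\cP(n,r)$ is a limit of characteristic polynomials
of pencils $A+tB$ over $\K$ with $\rk B=r$. In particular, if such an
$F$ has $g$ gaps, then $N^\K_\Omega(n,r)\ge g+1$.
\end{lemma}

\begin{proof}
{\it Step 1}. The expressions $t^{-n}F(t,t\mu)$ and $t^{-r}F(t,\lam)$
are polynomials in $(1/t,\mu)$ and in $(1/t,\lam)$, respectively. At
$1/t=0$ they become
$$\mu^{n-r}\prod_{i=1}^r(\mu-\beta_i)\qquad\text{and}\qquad
\sum_{j=r}^nc_j\lam^{n-j}\ ,$$
where $c_j$ is the coefficient of $t^r$ in $a_j$, and
$c_r=(-1)^r\beta_1\cdots\beta_r$. After a small perturbation we can
assume that the $\beta_i$ are distinct and non-zero, that the second
polynomial has $n-r$ distinct roots, and that $F$ is irreducible over
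$\C$. Indeed, each of these conditions defines a non-empty Zariski open
set; for the last one, note that all members of $\cP(n,r)$ have total
degree $n$ and that $\lam^n+t$ is irreducible.

Let $C$ be the smooth projective model of the curve $F=0$, and let
$\pi:C\to\PP^1$ be the map of degree $n$ given by $t$. By the implicit
function theorem, the roots of $F$ near $t=\infty$ are $n$ distinct
convergent Laurent series in $1/t$. Of these, $r$ have the form
$\beta_it+O(1)$, and the others are bounded. Hence $\pi$ is unramified
over $\infty$, and the function $\lam/t$ takes the values
$\beta_1,\dots,\beta_r,0,\dots,0$ on $\pi^{-1}(\infty)$. The function
$\lam$ has no poles outside this fibre, because $F$ is monic.

\medskip
{\it Step 2}. The set $C(\K)$ is infinite. For $\K=\R$ this holds
because $F$ takes both signs on $\R^2$ and thus has infinitely many real
zeros. Let $\gamma$ be the genus of $C$. Choose successively
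$p_1,\dots,p_\gamma\in C(\K)$ so that no non-zero holomorphic
differential vanishes at all of them, and let $p_0\in C(\K)$ be one more
point. By the Riemann--Roch theorem, $h^0(p_1+\dots+p_\gamma)=1$, and the
line bundle $L=\cO_C(p_1+\dots+p_\gamma-p_0)$ satisfies
$H^0(L)=H^1(L)=0$.

The bundle $\pi_*L$ has rank $n$, is defined over $\K$, and has no
cohomology. As every vector bundle on $\PP^1_\K$ is a sum of line
bundles, $\pi_*L\simeq\cO(-1)^n$ over $\K$. Multiplication by $\lam$ is a
homomorphism $\pi_*L\to\pi_*L\otimes\cO(\infty)$, and so it is given by
a matrix $A+tB$ over $\K$. For general $t$ the eigenvalues of this
matrix are the values of $\lam$ on $\pi^{-1}(t)$, whence
$\det(\lam I-A-tB)=F$. The matrix $B$ represents multiplication by
$\lam/t$ on the reduced fibre $\pi^{-1}(\infty)$, and therefore has rank
$r$.
\end{proof}

\section{Restrictions on the number of stability intervals}\label{s2}

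\begin{proposition}\label{pup}
The numbers $N^\K_\Omega(n,r)$ do not exceed the right-hand sides in
{\rm(\ref{eH})} and {\rm(\ref{eD})}.
\end{proposition}

\begin{proof}
{\it Step 1}. Let $M(t)=A+tB$, $\rk B\le r$, have at least $g+1$
stability intervals. Choose points (\ref{ealt}) such that $M$ is stable
at the $t_i$ and is not stable at the $s_i$. By a {\it shift} we mean
the replacement of $M$ by $M+\delta I$ if $\Omega=\HH$, and by
$(1+\delta)M$ if $\Omega=\DD$, with a small $\delta>0$. After a shift,
the characteristic polynomial $F$ of $M$ has $g$ gaps.

Write $B=UV$ with $U$ of size $n\times r$ and $V$ of size $r\times n$.
Perturbing $A$, $U$, $V$, we keep the gaps and arrange that $A$ has
simple spectrum and that the eigenvalues $\beta_1,\dots,\beta_r$ of $VU$
have non-zero real parts. Then $M(t)$ has a multiple eigenvalue for only
finitely many $t$, and these values of $t$ are not changed by a shift.
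After one more generic shift, all eigenvalues of $M(t)$, $t\in\R$, are
simple whenever one of them lies on $\partial\Omega$.

As $t\to\pm\infty$, there are $r$ eigenvalues $\lam_i=\beta_it+o(t)$,
$1\le i\le r$. The remaining eigenvalues $\lam_{r+1},\dots,\lam_n$ are
bounded, since $t^{-r}F(t,\cdot)$ tends to a polynomial of degree $n-r$.

\medskip
{\it Step 2}. For real $t$ define $\Phi(t)$ by the following table (these
are the usual guardian maps, cf. \cite{STA}):
$$\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c}
\K&\Omega&\Phi&\text{bound for}\ \deg\Phi\\ \hline
\R&\HH&\prod_{i\le j}(\lam_i+\lam_j)&r(r+1)/2+r(n-r)\\
\R&\DD&\prod_{i\le j}(1-\lam_i\lam_j)&r(r+1)+r(n-r)\\
\C&\HH&\prod_{i,j}(\lam_i+\overline\lam_j)&r^2+2r(n-r)\\
\C&\DD&\prod_{i,j}(1-\lam_i\overline\lam_j)&2r^2+2r(n-r)
\end{array}$$
By symmetry, $\Phi$ is a polynomial in $t$. The bounds for its degree
follow from the growth of the eigenvalues. It does not vanish where $M$
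is stable.

Let $k(t)$ be the number of eigenvalues on $\partial\Omega$, and put
$\kappa=1/2$ for $\K=\R$, $\kappa=1$ for $\K=\C$. For $\K=\C$ each
eigenvalue on $\partial\Omega$ gives a vanishing factor of $\Phi$. For
$\K=\R$ so does each real eigenvalue on $\partial\Omega$, and each
conjugate pair there. If $k(t)>0$, all the factors are analytic near $t$
by Step 1. Hence
\begin{equation}\label{eord}
\ord_t\Phi\ge\kappa\,k(t),\qquad t\in\R\ .
\end{equation}

\medskip
{\it Step 3}. The number of eigenvalues outside $\overline\Omega$ is
locally constant where $k=0$, and changes by at most $k(t)$ across a
point $t$. Denote its values near $\pm\infty$ by $e_\pm$. By
(\ref{eord}), $\Phi$ has at least $\lceil\kappa e_-\rceil$ zeros in
$(-\infty,t_0)$, at least $2g$ zeros in $(t_0,t_g)$, and at least
$\lceil\kappa e_+\rceil$ zeros in $(t_g,\infty)$, counted with
multiplicities. Thus
$$2g\le\deg\Phi-\lceil\kappa e_-\rceil-\lceil\kappa e_+\rceil\ .$$
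By Step 1, $e_-+e_+\ge r$ for the half-plane, and $e_-,e_+\ge r$ for the
disc. In the order of the rows of the table, we obtain
\begin{align*}
2g&\le r(r+1)/2-\lceil r/2\rceil+r(n-r)=2\lfloor r^2/4\rfloor+r(n-r)\ ,\\
2g&\le r(r+1)-2\lceil r/2\rceil+r(n-r)=2\lfloor r^2/2\rfloor+r(n-r)\ ,\\
2g&\le r(r-1)+2r(n-r)\ ,\\
2g&\le 2r(r-1)+2r(n-r)\ .
\end{align*}
These are the required inequalities.
\end{proof}

\section{Patchworking of spectral curves}\label{s3}

\subsection{Adding lines on the boundary of stability}
In this subsection $\Omega$ is either of the two domains.

\begin{lemma}\label{ladd}
Let an admissible $F\in\cP(n,r)$ have $g$ gaps. Then there is an
admissible $G\in\cP(n+d,r)$ with $g+m$ gaps in each of the following
cases:
\begin{enumerate}
\item[(i)] $\K=\R$, $d=1$, $m=\lfloor r/2\rfloor$;
\item[(ii)] $\K=\R$, $d=2$, $m=r$;
\item[(iii)] $\K=\C$, $d=1$, $m=r$.
\end{enumerate}
\end{lemma}

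\begin{proof}
{\it Step 1}. We choose $\omega\in\partial\Omega$ and a monic
$Q\in\K[\lam]$ of degree $d$. In case (i), put $\omega=0$ for the
half-plane, $\omega=1$ for the disc, and $Q=\lam-\omega$. In cases (ii)
and (iii), put $\omega=\ii$, and $Q=\lam^2+1$ or $Q=\lam-\omega$,
respectively. Let $\nu$ be the outer unit normal to $\Omega$ at
$\omega$, that is, $\nu=1$ for the half-plane and $\nu=\omega$ for the
disc. We look for $G$ in the form
$$G=FQ+\eps h,\qquad h\in\K[t,\lam],\quad\deg_th\le r,\quad
\deg_\lam h<d\ .$$
Such a $G$ belongs to $\cP(n+d,r)$, and it is admissible for small
$\eps>0$.

Fix $t\in\R$ and let $\eps\to+0$. If $F$ is strictly unstable at $t$,
then so is $G$. If $F$ is stable at $t$, then $n$ roots of $G(t,\cdot)$
stay in $\Omega$, and one root equals
$$\omega-\eps\nu\,\frac{h(t,\omega)}{f(t)}+O(\eps^2),\qquad\text{where}
\quad f(t)=\nu\,Q'(\omega)F(t,\omega)\ne0\ .$$
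In case (ii) the last root is conjugate to this one. So, for small
$\eps$, the polynomial $G$ is stable at $t$ if
$\re(h(t,\omega)/f(t))>0$, and is strictly unstable at $t$ if
$\re(h(t,\omega)/f(t))<0$.

\medskip
{\it Step 2}. We claim that, after a small perturbation of $F$, for any
$p\in\R[t]$ of degree $2m$ one can choose $h$ so that
$\re(h(t,\omega)/f(t))$ has the sign of $p(t)$ wherever $F$ is stable.

In case (i) take $h=p$. Indeed, $f(t)=F(t,\omega)>0$ at the points in
question, since $F(t,\cdot)$ is real, monic, and has no roots in
$[\omega,\infty)$.

In cases (ii) and (iii) we can assume that $f$ has degree $r$ and is
coprime to $\overline f$. This amounts to the non-vanishing of a
resultant, which is a polynomial in the real coordinates of $F$. It is
not identically zero: for $F=\lam^n+t^r$ with $n$ odd, and for
$F=\lam^n+\lam+t^r$ with $n$ even, one has $F(t,\omega)=t^r+c$ with
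$c\notin\R$. Now consider the $\R$-linear map
$$\{q\in\C[t]\ :\ \deg q\le r\}\to\{p\in\R[t]\ :\ \deg p\le2r\},\qquad
q\mapsto\tfrac12(q\overline f+\overline qf)\ .$$
An element of its kernel is divisible by $f$, so the kernel is the line
$\ii\,\R f$. The two spaces have real dimensions $2r+2$ and $2r+1$, and
the map is therefore onto. Take a preimage $q=q_0+\ii\,q_1$ of $p$, with
$q_0,q_1\in\R[t]$. Put $h=q_0+\lam q_1$ in case (ii), and $h=q$ in case
(iii). Then $\re(h(t,\omega)/f(t))=p(t)/|f(t)|^2$.

\medskip
{\it Step 3}. Let (\ref{ealt}) be the points given by the gaps of $F$.
Choose
$$x_0<y_1<x_1<\dots<y_m<x_m=t_0$$
so close to $t_0$ that $F$ is stable at all of them. Let $p$ be monic of
degree $2m$, with one root between any two consecutive points of this
sequence. Then $p$ is negative at the $y_i$, and positive at the $x_i$
and the $t_i$. Take $h$ from Step 2. Only finitely many values of $t$ are
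involved, so for a sufficiently small $\eps$ the polynomial $G$ is stable
at all the $x_i,t_i$ and strictly unstable at all the $y_i,s_i$.
\end{proof}

\begin{proposition}\label{pext}
If some admissible $F\in\cP(r,r)$ has $g$ gaps, then, for every
$n\ge r$,
$$N^\K_\Omega(n,r)\ge1+g+
\begin{cases}\lfloor r(n-r)/2\rfloor,&\K=\R,\\ r(n-r),&\K=\C.\end{cases}$$
\end{proposition}

\begin{proof}
For $\K=\R$ apply Lemma \ref{ladd}(ii) $\lfloor(n-r)/2\rfloor$ times,
and then Lemma \ref{ladd}(i) once if $n-r$ is odd. For $\K=\C$ apply
Lemma \ref{ladd}(iii) $n-r$ times. Conclude by Lemma \ref{lreal}.
\end{proof}

\subsection{Calculation for the half-plane}\label{sH}
We use the following standard property of polynomials with rapidly
decreasing coefficients, the one-dimensional case of patchworking
\cite{V}.

\begin{lemma}\label{lviro}
Let $c_0=1$ and $c_1,\dots,c_r\in\R\setminus\{0\}$. For small $\eps>0$,
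the roots of $\sum_{j=0}^r\eps^{j^2}c_j\lam^{r-j}$ are real and simple,
and have the signs of the numbers $-c_j/c_{j-1}$, $1\le j\le r$.
\end{lemma}

\begin{proof}
Substitute $\lam=\eps^{2j-1}\mu$. The exponent $k^2+(2j-1)(r-k)$ of
$\eps$ in the $k$-th term is minimal exactly for $k=j-1$ and $k=j$.
After division by this power of $\eps$, the polynomial tends to
$\mu^{r-j}(c_{j-1}\mu+c_j)$. This gives a real root
$\eps^{2j-1}(-c_j/c_{j-1}+o(1))$ for each $j$, and these $r$ roots are
distinct.
\end{proof}

\begin{theorem}\label{tH}
For all $1\le r\le n$, the numbers $N^\R_\HH(n,r)$ and $N^\C_\HH(n,r)$
are given by formulas {\rm(\ref{eH})}.
\end{theorem}

\begin{proof}
By Propositions \ref{pup} and \ref{pext}, it suffices to find an
admissible polynomial in $\cP(r,r)$ with $\lfloor r^2/4\rfloor$ gaps for
$\K=\R$, and with $r(r-1)/2$ gaps for $\K=\C$.

\medskip
{\it Step 1}. Let $\K=\R$, and put
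$g=\lfloor r^2/4\rfloor=\sum_{j=1}^r\lfloor j/2\rfloor$. Set $t_i=4i$ and
$s_i=4i-2$. Divide $\{1,\dots,g\}$ into disjoint sets $I_1,\dots,I_r$
with $\#I_j=\lfloor j/2\rfloor$, and define
\begin{equation}\label{eviro}
b_j(t)=(t+1)^{j-2\lfloor j/2\rfloor}\prod_{i\in I_j}
\big((t-s_i)^2-1\big),\qquad
F=\lam^r+\sum_{j=1}^r\eps^{j^2}b_j(t)\lam^{r-j}\ .
\end{equation}
The polynomial $b_j$ is monic of degree $j$, so $F\in\cP(r,r)$. At each
of $t_0,\dots,t_g$ all the $b_j$ are positive. At each of
$s_1,\dots,s_g$ one of them is negative and the others are positive. By
Lemma \ref{lviro}, $F$ has $g$ gaps for small $\eps$. It is admissible,
since $F(t,0)=\eps^{r^2}b_r(t)$ has a simple real root.

\medskip
{\it Step 2}. Let $\K=\C$. The polynomial $\lam+t\in\cP(1,1)$ is stable
at $t=1$, so it has $0$ gaps. Lemma \ref{ladd}(iii) leads from
$\cP(k,k)$ to $\cP(k+1,k)\subset\cP(k+1,k+1)$ and adds $k$ gaps.
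Applying it for $k=1,\dots,r-1$, we obtain $r(r-1)/2$ gaps.
\end{proof}

\section{Counting Schur stability intervals via the Chebyshev
curve}\label{s4}

\subsection{Contacts with the unit circle}
In this subsection $\Omega=\DD$ and $r\ge2$. Let $T_a$ be the Chebyshev
polynomials, $T_a(\cos\varphi)=\cos a\varphi$, and put
$$F_0=\lam^r-R(t),\qquad R=-T_r\ .$$
Then $\cP(r,r)=F_0+W$, where $W$ is the $\K$-span of the polynomials
$T_a(t)\lam^j$ with $a,j\ge0$, $a+j\le r$ and $j<r$. We regard $W$ as a
real vector space. At the points $x_k=\cos(k\pi/r)$, $1\le k\le r-1$,
one has
$$R(x_k)=\sigma_k:=(-1)^{k+1},\qquad R'(x_k)=0,\qquad
\sigma_kR''(x_k)<0\ .$$
Introduce the set of contacts
$$\widetilde Z=\{(x_k,\omega)\ :\ 1\le k\le r-1,\ \omega^r=\sigma_k\}\ .$$
Put $Z=\widetilde Z$ for $\K=\C$, and
$Z=\widetilde Z\cap\{\im\omega\ge0\}$ for $\K=\R$. Then
\begin{equation}\label{eZ}
\#Z=r(r-1)\quad\text{for}\ \K=\C,\qquad
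\#Z=\lfloor r^2/2\rfloor\quad\text{for}\ \K=\R\ .
\end{equation}
To check the second equality, count the contacts with real $\omega$. For
odd $r$ there is one for each $k$, in total $r-1$. For even $r$ there
are two for each odd $k$ and none for even $k$, in total $r$. The other
contacts come in conjugate pairs.

\begin{lemma}\label{llin}
(1) The map $W\to\R^Z$, $h\mapsto(\re h(z))_{z\in Z}$, is onto.

(2) Its kernel contains a polynomial $h^*$ such that, for each $k$, the
numbers $\re\partial_th^*(x_k,\omega)$, $(x_k,\omega)\in Z$, are
pairwise distinct.
\end{lemma}

\begin{proof}
(1) We have $T_{r-a}(x_k)=-\sigma_kT_a(x_k)$ for $0\le a\le r$, and
$\overline\omega^{\,j}=\sigma_k\omega^{r-j}$ if $\omega^r=\sigma_k$.
Therefore, as functions on $\widetilde Z$,
\begin{equation}\label{econj}
\overline{T_a(t)\lam^j}=-T_{r-a}(t)\lam^{r-j},\qquad 0\le a,j\le r\ .
\end{equation}
By interpolation, first in $\lam$ and then in $t$, the functions
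$T_a(t)\lam^j$ with $0\le a\le r$, $0\le j<r$ span all complex functions
on $\widetilde Z$. If $a+j\le r$, such a function comes from $W$. If
$a+j>r$, its conjugate comes from $W$, by (\ref{econj}). A function and
its conjugate have the same real part, and the claim for $\K=\C$
follows.

For $\K=\R$, extend a given real function on $Z$ to a function on
$\widetilde Z$ invariant under $\omega\mapsto\overline\omega$, and write
it as $\re h$ with $h$ in the complex span of $W$. By the invariance,
conjugating the coefficients of $h$ does not change $\re h$ on
$\widetilde Z$. So we can replace the coefficients of $h$ by their real
parts.

(2) For $c\in\K$, put
$$h^*=c\,T_{r-1}(t)\lam+\overline c\,t\lam^{r-1}\in W\ .$$
By (\ref{econj}) with $a=r-1$, $j=1$, the values of $h^*$ on
$\widetilde Z$ are purely imaginary. The formula
$T'_{r-1}(\cos\varphi)=(r-1)\sin((r-1)\varphi)/\sin\varphi$ gives
$T'_{r-1}(x_k)=(r-1)\sigma_k$. Hence
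$$\re\partial_th^*(x_k,\omega)=\re\big((r-1)\sigma_kc\,\omega+
\sigma_k\overline{c\,\omega}\big)=r\sigma_k\re(c\,\omega)\ .$$
For $\K=\R$ take $c=1$; the real part is injective on the closed upper
half-circle. For $\K=\C$ take a generic $c$.
\end{proof}

\begin{proposition}\label{pcheb}
Arbitrarily close to $F_0$ there are admissible polynomials in
$\cP(r,r)$ with $\#Z$ gaps.
\end{proposition}

\begin{proof}
{\it Step 1}. For $z=(x_k,\omega)\in Z$ and for $(t,h)\in\R\times W$
near $(x_k,0)$, let $\lam_z(t,h)$ be the root of $(F_0+h)(t,\cdot)$ close
to $\omega$. It is simple, and hence real analytic in $(t,h)$. Put
$$u_z(t,h)=r\log|\lam_z(t,h)|=\log\big|R(t)-h(t,\lam_z(t,h))\big|\ .$$
The function $u_z(t,0)=\log|R(t)|$ has a maximum at $x_k$, with value $0$
and second derivative $\sigma_kR''(x_k)<0$. Thus there are disjoint
intervals $J_k$ around the points $x_k$, and a neighborhood $W_0$ of $0$
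in $W$, with the following property. For $h\in W_0$, the roots
$\lam_z(t,h)$ with $z=(x_k,\omega)\in Z$, together with their conjugates
if $\K=\R$, are all the roots over $t\in J_k$; and $u_z(\cdot,h)$ has
negative second derivative on $J_k$ and attains its maximum at an
interior point $\tau_z(h)$. Denote the maximal value by $v_z(h)$. The
functions $\tau_z$ and $v_z$ are real analytic.

The derivative of $u_z(t,\cdot)$ at $0$ in the direction $h$ is
$-\re h(t,\lam_z(t,0))/R(t)$. Since $R'(x_k)=0$ and, consequently,
$\partial_t\lam_z(x_k,0)=0$, the differentials of $v_z$ and $\tau_z$ at
$0$ are
\begin{equation}\label{ediff}
dv_z(h)=-\sigma_k\re h(x_k,\omega),\qquad
d\tau_z(h)=\frac{\re\partial_th(x_k,\omega)}{R''(x_k)}\ .
\end{equation}

\medskip
{\it Step 2}. By (\ref{ediff}) and Lemma \ref{llin}(1), after shrinking
$W_0$ the map $v=(v_z):W_0\to\R^Z$ is a submersion. So $v^{-1}(0)$ is a
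manifold, and the vector $h^*$ of Lemma \ref{llin}(2) is tangent to it
at $0$. Move slightly from $0$ along a smooth curve in $v^{-1}(0)$ with
this tangent vector. For a fixed $k$, the points $\tau_z$ leave $x_k$
with pairwise distinct velocities. For different $k$ they lie in
disjoint intervals. We obtain $h_1\in W_0$ such that all the $v_z(h_1)$
vanish and the points $\tau_z(h_1)$, $z\in Z$, are pairwise distinct.

\medskip
{\it Step 3}. By the strict concavity of the $u_z$, the polynomial
$F_0+h_1$ is stable at every point of $\bigcup_kJ_k$ other than the
$g=\#Z$ interior points $\tau_z(h_1)$. Hence there are points
$t_0<\dots<t_g$ at which it is stable, with exactly one $\tau_z(h_1)$ in
each interval $(t_{i-1},t_i)$.

Since $v$ is a submersion, arbitrarily close to $h_1$ there is $h_2$
with $v_z(h_2)>0$ for all $z\in Z$. If $h_2$ is close enough to $h_1$,
then $F_0+h_2$ is still stable at $t_0,\dots,t_g$, and each interval
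$(t_{i-1},t_i)$ contains a point $\tau_z(h_2)$. At that point
$|\lam_z|>1$. So $F_0+h_2$ has $g$ gaps. It is admissible when $W_0$ is
small, because $F_0(t,0)=T_r(t)$ takes both signs.
\end{proof}

\subsection{Calculation for the disc}\label{sD}

\begin{theorem}\label{tD}
For all $1\le r\le n$, the numbers $N^\R_\DD(n,r)$ and $N^\C_\DD(n,r)$
are given by formulas {\rm(\ref{eD})}.
\end{theorem}

\begin{proof}
The upper bounds are in Proposition \ref{pup}. For the lower bounds,
apply Proposition \ref{pext} to $\lam+t$ (with $g=0$) if $r=1$. If
$r\ge2$, apply it to the polynomial of Proposition \ref{pcheb} and use
(\ref{eZ}).
\end{proof}

\subsection{Proofs of Theorems \ref{tT} and \ref{tk}}\label{sA}

\begin{proof}[Proof of Theorem \ref{tT}]
The pencil $A-tD$ is Hurwitz stable at $t=0$ and for all large $t$. So
$b$ bands give at least $b+1$ stability intervals, and
$b\le\lfloor n^2/4\rfloor$ by Theorem \ref{tH}.

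Conversely, take the polynomial (\ref{eviro}) with $r=n$. Its
homogeneous part of degree $n$, evaluated at $t=1$, is
$\sum_{j=0}^n\eps^{j^2}\lam^{n-j}$, and by Lemma \ref{lviro} this has $n$
distinct negative roots. By Lemma \ref{lreal}, a nearby polynomial is the
characteristic polynomial of a real pencil $A+tB$. The corresponding
homogeneous part is $\det(\lam I-B)$, so $B$ has $n$ distinct negative
eigenvalues. After a real change of basis, $B=-D$ with $D$ diagonal and
positive. The pencil is stable at $0=t_0<\dots<t_g$, where
$g=\lfloor n^2/4\rfloor$, and has an eigenvalue with positive real part
at each $s_i$. This gives $g$ bands, each containing a growing mode.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tk}]
The product $\Phi$ from the proof of Proposition \ref{pup} is now a
polynomial in $t_1,\dots,t_k$ of degree at most $n(n+1)$. It does not
vanish on the stable set and vanishes on its boundary. So the stable set
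is a union of connected components of $\{\Phi\ne0\}$. For fixed $k$, the
complement of a real hypersurface of degree $d$ in $\R^k$ has $O(d^k)$
components \cite{W}, and the upper bound follows.

For the lower bound we can assume that $n\ge k$. Take the direct sum of
$k$ extremal pencils of size $\lfloor n/k\rfloor$, one in each variable,
and of a constant stable matrix. The stable set is a product, and by
Theorems \ref{tH} and \ref{tD} it has at least
$(\lfloor n/k\rfloor^2/4)^k$ components.
\end{proof}

\subsection{Example: real pencils of size three}
Theorem \ref{tD} gives $N^\R_\DD(3,3)=5$. This value is attained by
$$A+tB=\begin{pmatrix}0&t&0\\ \frac13-t&0&t-1\\
-\frac{18}{7}(t+1)&-\frac13&0\end{pmatrix}\ .$$
The characteristic polynomial is $\lam^3+b\lam+c$ with $b=t^2-\frac13$
and $c=\frac{18}{7}(t^3-t)$. By the Schur--Cohn criterion, it is stable
if and only if $|c|-1<b<1-c^2$. We have
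$$\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccc}
|t|&0&1/2&1/\sqrt3&2/3&1\\ \hline
b&-1/3&-1/12&0&1/9&2/3\\
|c|&0&27/28&4\sqrt3/7&20/21&0\\
\text{stable}&\text{yes}&\text{no}&\text{yes}&\text{no}&\text{yes}
\end{array}$$
Thus the points $0$, $\pm1/\sqrt3$, $\pm1$ lie in five different
stability intervals. The two gaps next to $t=1/\sqrt3$ illustrate the
separation of contacts in Proposition \ref{pcheb}: in the left one a
real eigenvalue leaves the disc, and in the right one a conjugate pair
does.

\end{document}
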